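\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\stack}[2]{\big(\begin{smallmatrix}#1\\#2\end{smallmatrix}\big)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Quantum channels as unitaries with\\ a small mixed environment}
\author{Claude}
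\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how large an environment is needed to implement quantum channels by unitaries when the environment may start in a mixed state. For channels on a $d$-level system, a pure environment needs dimension $d^2$. Lloyd conjectured in 1996 that dimension $d$ is enough for a mixed one. The conjecture was refuted, but the true order of growth remained open.

First, we prove that the order is $d^{3/2}$. More precisely, the least sufficient dimension lies between $(d-1)\sqrt d$ and $\sqrt2\,d^{3/2}+O(d^{4/3})$, and its order is unchanged if a fixed error below $1/2$ is allowed. Every channel on $n$ qubits can be implemented exactly with $n+1$ clean qubits and $\lceil n/2\rceil$ maximally mixed ones. This total is at most one more than the optimum.

Second, we settle the smallest case exactly: every qubit channel can be implemented with a mixed qutrit.
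\end{abstract}

\section{Introduction}

An open quantum system is commonly described as part of a closed one. We attach an environment, let everything evolve reversibly, and then hide the environment. Huot and Staton~\cite{hs} turned this description into a universal property: channels are what results when hiding is freely added to isometries. Their proof rests on the fact that two implementations of one channel differ only by isometries on the hidden part. In this paper we use that freedom to find out how much has to be hidden.

We obtain the following results about environments that start in a mixed state:
\begin{itemize}
\item Dimension $O(d^{3/2})$ suffices for every channel on a $d$-level system. This is our main result (Thms.~\ref{thm:main} and~\ref{thm:stair}).
\item Dimension $(d-1)\sqrt d$ is necessary (Thm.~\ref{thm:lower}), and dimension $\Omega(d^{3/2})$ is necessary even for approximate implementations (Thm.~\ref{thm:robust}).
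\item For $d=2$ the least sufficient dimension is $3$ (Thm.~\ref{thm:qubit}).
\end{itemize}
We begin with the problem (\S\ref{sec:problem}), and then explain the construction (\S\ref{sec:record}), the obstruction (\S\ref{sec:obstruction}) and the case of one qubit (\S\ref{sec:one}).

\subsection{Pure and mixed environments}
\label{sec:problem}
Write $\Mat_d$ for the $d\times d$ complex matrices, where $d\geq2$ throughout. A \emph{mixed dilation of size $m$} of a channel $\Phi:\Mat_d\to\Mat_d$ consists of a state $\sigma$ on $E=\CC^m$ and a unitary $U$ on $\CC^d\otimes E$ that make the following diagram commute:
\begin{equation}\label{dgm:mixed}
\begin{gathered}
\xymatrix@C=3.5em{
\Mat_d\ar[r]^{\Phi}\ar[d]_{(-)\otimes\sigma} & \Mat_d\\
\Mat_d\otimes\Mat_m\ar[r]_{\Ad_U} & \Mat_d\otimes\Mat_m\ar[u]_{\Tr_E}
}
\end{gathered}
\end{equation}
Here $\Ad_U(X)=UXU^*$. Let $m(d)$ be the least $m$ such that every channel on $\Mat_d$ has a mixed dilation of size $m$. Both $U$ and $\sigma$ may depend on the channel.

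If $\sigma$ is pure, then \eqref{dgm:mixed} provides $m$ Kraus operators. Some channels need $d^2$ of them, and $m=d^2$ is then the exact answer. If $\sigma$ has rank $k$, then \eqref{dgm:mixed} provides $km$ Kraus operators, so counting no longer rules out $m=d$. Lloyd~\cite{lloyd} conjectured that this size is enough. Terhal, Chuang, DiVincenzo, Grassl and Smolin~\cite{terhal} refuted the conjecture for qubits, and Zalka and Rieffel~\cite{zr} refuted it in higher dimensions. To our knowledge it has remained open where $m(d)$ lies between $d$ and $d^2$, and whether a mixed environment gives any saving in the worst case.

\begin{theorem*}[\ref{thm:main}, \ref{thm:stair} and \ref{thm:lower}]
For every $d\geq 2$,
\[
(d-1)\sqrt d\ \leq\ m(d)\ \leq\ \tfrac{3}{\sqrt2}\,d^{3/2}.
\]
Moreover $m(d)\leq\sqrt2\,d^{3/2}+O(d^{4/3})$.
\end{theorem*}

So the exponent is $3/2$. We do not determine the leading constant, which lies between $1$ and $\sqrt2$.

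\subsection{Mixing without keeping a record}
\label{sec:record}
Suppose that $\Phi$ is a mixture of $k$ channels, each with $r$ Kraus operators. The obvious implementation keeps a random label $j\in\{1,\dots,k\}$ in the environment and uses it to control the $j$th channel. This takes a direct sum of $k$ environments of dimension $r$. It saves nothing, because $kr$ is at least the number of Kraus operators that $\Phi$ needs.

However, the environment does not have to remember $j$ on its own. Reversibility only requires that the output and the environment \emph{together} determine $j$. Each of the $k$ implementations can be changed by an arbitrary isometry on its hidden part. We show that these isometries can be chosen so that all $k$ implementations fit, with orthogonal ranges, into one environment of dimension
\[
r+(k-1)d\qquad\text{instead of}\qquad kr .
\]
We also show that $r\leq d+d^2/k$ can be arranged when $k$ is a power of two. The total is at most $kd+d^2/k$, which is smallest for $k$ near $\sqrt d$. In this construction the state $\sigma$ does not depend on the channel.

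\begin{theorem*}[\ref{cor:qubits} and \ref{cor:count}]
Every channel on $n$ qubits can be implemented by a unitary, with an environment of $n+1$ qubits in the state $\ket0$ and $\lceil n/2\rceil$ maximally mixed qubits. Some channels need $\lceil 3n/2\rceil$ environment qubits, whatever their state.
\end{theorem*}

For ten qubits, for example, sixteen ancillas replace the twenty of the usual dilation.

\subsection{Why the environment cannot be smaller}
\label{sec:obstruction}
A channel with many Kraus operators forces $km$ to be large. A channel that compresses many inputs into one output state forces $m/k$ to be large, since the environment must have room for what was erased. A single channel can do both, with $km\gtrsim d^2$ and $m/k\gtrsim d$. Multiplying these gives $m^2\gtrsim d^3$. The same reasoning works, with a smaller constant, when errors are allowed.

\subsection{One qubit}
\label{sec:one}
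For $d=2$ the counterexample of \cite{terhal} leaves two possible values, $3$ and $4$. That paper also shows that a qutrit suffices for the generalized depolarizing channels. We remove the restriction.

\begin{theorem*}[\ref{thm:qubit}]
$m(2)=3$.
\end{theorem*}

The idea is to write the channel as a mixture of two simpler ones, with weights as unequal as possible. At this extreme the two implementations can share one dimension of their environments.

\medskip
\paragraph*{Summary}
Section~\ref{sec:prel} restates the problem in terms of isometries and hiding. Sections~\ref{sec:split} and~\ref{sec:share} give the construction, Section~\ref{sec:lower} the lower bounds, and Section~\ref{sec:qubit} the qubit case. Earlier work is discussed in Section~\ref{sec:context}.

\section{Dilations and hiding}
\label{sec:prel}

We collect the facts that we need about dilations (\S\ref{sub:dil}), and then express a mixed environment as a direct sum of pure ones (\S\ref{sub:mixed}). All spaces are finite dimensional. A \emph{CP map} is a completely positive map $\Mat_d\to\Mat_d$, and a \emph{channel} is a CP map that preserves the trace.

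\subsection{Dilations}
\label{sub:dil}

\begin{definition}
A \emph{dilation} of a CP map $\Lambda$ with \emph{environment} $E$ is a linear map $V:\CC^d\to\CC^d\otimes E$ such that $\Lambda(\rho)=\Tr_E(V\rho V^*)$. Its \emph{Kraus operators} are the matrices $(I\otimes\bra e)V$, for $e$ in an orthonormal basis of $E$. For an operator $X$ on $E$ we put
\[
\Gamma_V(X)=V^*(I\otimes X)V\ \in\Mat_d .
\]
\end{definition}

Thus $\Lambda$ is a channel exactly when $V$ is an isometry. If $J:E\to F$ is an isometry, then $(I\otimes J)V$ is another dilation of $\Lambda$. In particular, environments can always be enlarged. The following converse is standard.

\begin{proposition}[Stinespring, Choi; see {\cite[\S2.2]{watrous}}]
\label{prop:unique}
Every CP map $\Lambda$ has a dilation $V$ whose Kraus operators are linearly independent. Every other dilation of $\Lambda$ has the form $(I\otimes J)V$ for an isometry $J$.
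\end{proposition}

Hence the Kraus operators of all dilations of $\Lambda$ span the same subspace of $\Mat_d$, the \emph{Kraus space} of $\Lambda$. Its dimension is the \emph{rank} $\rk\Lambda\leq d^2$, which is also the least dimension of an environment for $\Lambda$.

\begin{lemma}
\label{lem:hide}
Let $V$ be a dilation of $\Lambda$ with environment $E$.
\begin{enumerate}
\item If $V'$ is a dilation of $\Lambda'$ with environment $E'$, then $\stack{V}{V'}$ is a dilation of $\Lambda+\Lambda'$ with environment $E\oplus E'$.
\item Let $W_j:E\to F_j$, for $j=0,1$, satisfy $W_0^*W_0+W_1^*W_1=I$. Then the maps $(I\otimes W_j)V$ are dilations of CP maps $\Lambda_j$ with $\Lambda_0+\Lambda_1=\Lambda$ and $\rk\Lambda_j\leq\operatorname{rank}W_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The partial trace over $E\oplus E'$ is the sum of the partial traces of the two diagonal blocks. This gives (1). For (2), apply the isometry $\stack{W_0}{W_1}$ to the environment and use (1). The environment of $\Lambda_j$ can be cut down to the range of $W_j$.
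\end{proof}

\subsection{Mixed environments as direct sums}
\label{sub:mixed}

\begin{definition}
Dilations $V_1,\dots,V_k$ with a common environment are \emph{orthogonal} if $V_i^*V_j=0$ whenever $i\neq j$.
\end{definition}

For channels, this says that $(V_1|\cdots|V_k)$ is an isometry $\CC^d\oplus\dots\oplus\CC^d\to\CC^d\otimes E$. It follows that $k\leq\dim E$.

\begin{proposition}
\label{prop:normal}
Let $\Phi$ be a channel, and let $\sigma$ be a state on $\CC^m$ whose nonzero eigenvalues, with multiplicity, are $\lambda_1,\dots,\lambda_k$. There is a unitary $U$ satisfying \eqref{dgm:mixed} if and only if $\Phi=\sum_j\lambda_j\Phi_j$ for channels $\Phi_1,\dots,\Phi_k$ that have orthogonal dilations with environment $\CC^m$.
\end{proposition}

\begin{proof}
Write $\sigma=\sum_j\lambda_j\kb{u_j}{u_j}$ with the $u_j$ orthonormal. Given $U$, put $V_j\psi=U(\psi\otimes u_j)$. These are orthogonal isometries, and \eqref{dgm:mixed} says that $\Phi(\rho)=\sum_j\lambda_j\Tr_E(V_j\rho V_j^*)$. Conversely, given the $V_j$, the same formula defines $U$ isometrically on $\CC^d\otimes\operatorname{span}\{u_j\}$. Extend it to a unitary of $\CC^d\otimes\CC^m$.
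\end{proof}

It is convenient to absorb the weights into the maps.

\begin{corollary}
\label{cor:weights}
Suppose that a channel $\Phi$ is a sum of nonnegative multiples of channels, and that the summands have orthogonal dilations with environment $\CC^m$. Then $\Phi$ has a mixed dilation of size $m$.
\end{corollary}

\begin{proof}
Discard the zero summands, and rescale the other dilations to isometries. At most $m$ of them remain, so their weights are the nonzero eigenvalues of a state on $\CC^m$.
\end{proof}

\section{Splitting a channel}
\label{sec:split}

In this section we write a channel as a uniform mixture of channels of smaller rank. The difficulty is that every part must again preserve the trace, which imposes $d^2$ real linear conditions. The next lemma shows that these conditions cost only $d$ dimensions, and that the cost can be shared equally between two halves.

\begin{lemma}
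\label{lem:balanced}
Let $N>d$, and let $\Gamma$ be a real-linear map from Hermitian $N\times N$ matrices to Hermitian $d\times d$ matrices. There is a Hermitian $S$ with $\|S\|\leq1$ and $\Gamma(S)=0$ for which $+1$ and $-1$ are both eigenvalues of multiplicity at least $(N-d)/2$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the compact convex set of Hermitian $S$ with $\|S\|\leq1$ and $\Gamma(S)=0$. Write $n_\pm(S)$ for the multiplicity of the eigenvalue $\pm1$, and put $f(S)=N-n_+(S)-n_-(S)$. We make two observations about a face $F$ of $\mathcal B$ and a point $S$ in the relative interior of $F$.

(i) \emph{We have $\dim F\geq f(S)^2-d^2$.} Consider the Hermitian $H$ that satisfy $\Gamma(H)=0$ and are supported on the spectral subspace of $S$ for the interval $(-1,1)$. They form a real space of dimension at least $f(S)^2-d^2$. For small $t$ both $S\pm tH$ lie in $\mathcal B$, and therefore in $F$.

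(ii) \emph{We have $n_\pm(S')\geq n_\pm(S)$ for all $S'\in F$.} Indeed $S=tS'+(1-t)S''$ for some $S''\in F$ and $0<t<1$. If $v$ is a unit vector with $Sv=\pm v$, then $\langle v,S'v\rangle=\pm1$, and so $S'v=\pm v$.

Now let
\[
X_\pm=\{S\in\mathcal B\ :\ n_\pm(S)\geq(N-d)/2\}.
\]
These sets are closed, because ordered eigenvalues are continuous, and $X_-=-X_+$. Every $S\in\mathcal B$ with $f(S)\leq d$ lies in at least one of them. By (i), this includes every extreme point. So both sets are nonempty. We must show that they intersect.

Suppose that they are disjoint. Let $F$ be a face of least dimension that meets both of them; $\mathcal B$ itself is one such face. By (ii), a relative interior point of $F$ lying in $X_+$ or $X_-$ would put all of $F$ in that set. Hence the relative interior of $F$ avoids both sets, and its points have $f\geq d+1$. By (i) we get $\dim F\geq2$, so the relative boundary $\partial F$ is connected.

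Consider the compact sets
\[
C_\pm=\partial F\cap\conv(X_\pm\cap F).
\]
Both are nonempty, since $X_\pm\cap F\subseteq\partial F$. A point $S\in\partial F$ lies in a face $F'\subset F$ of smaller dimension, and $F'$ meets at most one of $X_+$ and $X_-$. All extreme points of $F'$ therefore lie in the same one, and so $S\in C_+\cup C_-$. On the other hand, if $S\in C_\pm$ then $F'$ meets $X_\pm$, because $F'$ is a face. So $S$ does not lie in both $C_+$ and $C_-$. We have partitioned $\partial F$ into two nonempty closed sets, which is a contradiction.
\end{proof}

\begin{proposition}
\label{prop:split}
Let $\Phi$ be a channel of rank at most $N$, where $N\geq d$, and let $k$ be a power of two. Then $\Phi=\frac1k\sum_{j=1}^k\Phi_j$ for channels $\Phi_j$ of rank at most $d+(N-d)/k$.
\end{proposition}

\begin{proof}
It is enough to treat $k=2$ and iterate, since each step halves the bound on the excess of the rank over $d$. If $\rk\Phi\leq d$, take two copies of $\Phi$. Otherwise let $N'=\rk\Phi$, and take a dilation $V$ with environment $\CC^{N'}$. Apply Lemma~\ref{lem:balanced} to $\Gamma_V$, and put
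\[
W_\pm=\big(\tfrac12(I\pm S)\big)^{1/2}.
\]
Then $W_+^2+W_-^2=I$, and each $W_\pm$ has rank at most $N'-(N'-d)/2=d+(N'-d)/2$. Also $\Gamma_V(W_\pm^2)=\frac12I$, so both maps $\sqrt2\,(I\otimes W_\pm)V$ are isometries. By Lemma~\ref{lem:hide} they dilate two channels whose average is $\Phi$.
\end{proof}

\section{Sharing one environment}
\label{sec:share}

We now prove the upper bounds. The main step is to move a given dilation, by acting only on its environment, until it is orthogonal to the dilations already chosen. In general only a part of it can be moved in this way, and we bound the rank of the part left over.

\subsection{Orthogonal dilations}

\begin{lemma}
\label{lem:contraction}
Let $r\leq m$, and let $\mathcal L$ be a complex subspace of codimension at most $c$ in the space of $m\times r$ matrices. Then $\mathcal L$ contains a matrix $C$ with $\|C\|\leq1$ such that $s=\operatorname{rank}(I-C^*C)$ satisfies
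\[
s\,(m-r+s)\leq c .
\]
\end{lemma}

\begin{proof}
Let $C$ be an extreme point of the unit ball of $\mathcal L$ in the operator norm. Let $G=\ker(I-C^*C)$, which has dimension $r-s$. Then $C$ maps $G$ isometrically onto $CG$, and it maps $G^\perp$ into $(CG)^\perp$ with norm less than $1$.

The matrices that vanish on $G$ and have range in $(CG)^\perp$ form a space of dimension $s(m-r+s)$. If this exceeded $c$, some nonzero such matrix $H$ would lie in $\mathcal L$. Then $C\pm tH$ would lie in the unit ball of $\mathcal L$ for small $t$, contradicting the choice of $C$.
\end{proof}

\begin{proposition}
\label{prop:fit}
Let $T_1,\dots,T_l:\CC^d\to\CC^d\otimes\CC^m$ be linear maps, and let $\Lambda$ be a CP map of rank at most $r\leq m$. Then $\Lambda=\Lambda'+\Lambda''$ for CP maps such that
\begin{itemize}
\item $\Lambda'$ has a dilation $V'$ with environment $\CC^m$ and $T_i^*V'=0$ for all $i$;
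\item $s=\rk\Lambda''$ satisfies $s(m-r+s)\leq ld^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Take a dilation $V$ of $\Lambda$ with environment $\CC^r$. The equations
\[
T_i^*(I\otimes C)V=0\qquad(1\leq i\leq l)
\]
are $ld^2$ homogeneous linear conditions on an $m\times r$ matrix $C$. Choose a solution as in Lemma~\ref{lem:contraction}. Now apply Lemma~\ref{lem:hide} with $W_0=C$ and $W_1=(I-C^*C)^{1/2}$, and put $V'=(I\otimes C)V$.
\end{proof}

\begin{proposition}
\label{prop:share}
Any $k$ CP maps of rank at most $r$ have orthogonal dilations with an environment of dimension $r+(k-1)d$.
\end{proposition}

\begin{proof}
We use induction, the case of one map being clear. Suppose that $l$ of the maps have orthogonal dilations $T_1,\dots,T_l$ with environment $\CC^m$, where $m=r+(l-1)d$. Apply Proposition~\ref{prop:fit} to the next map $\Lambda$. It gives
\[
s\big((l-1)d+s\big)\leq ld^2,
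\]
and hence $s\leq d$. So $\Lambda''$ has a dilation $V''$ with environment $\CC^d$. Then $\stack{V'}{V''}$ is a dilation of $\Lambda$ with environment $\CC^m\oplus\CC^d$, and it is orthogonal to every $\stack{T_i}{0}$.
\end{proof}

\subsection{One environment for all channels}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $k$ be a power of two, let $N\geq d$, and let
\[
m\geq kd+\lfloor (N-d)/k\rfloor .
\]
Let $\sigma$ be maximally mixed on a $k$-dimensional subspace of $\CC^m$. Then for every channel $\Phi$ of rank at most $N$ there is a unitary $U$ satisfying \eqref{dgm:mixed}. In particular $m(d)\leq\frac3{\sqrt2}\,d^{3/2}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:split}, $\Phi$ is the average of $k$ channels of rank at most $r=d+\lfloor(N-d)/k\rfloor$. By Proposition~\ref{prop:share}, these have orthogonal dilations with an environment of dimension $r+(k-1)d\leq m$. Now apply Proposition~\ref{prop:normal}.

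For the last statement take $N=d^2$, and choose the power of two so that $\sqrt{d/2}\leq k\leq\sqrt{2d}$. Then $kd+d^2/k\leq(\sqrt2+1/\sqrt2)\,d^{3/2}$.
\end{proof}

\begin{corollary}
\label{cor:qubits}
Every channel on $n$ qubits has a mixed dilation with
\[
\sigma=\kb00^{\otimes(n+1)}\otimes(I/2)^{\otimes\lceil n/2\rceil}.
\]
\end{corollary}

\begin{proof}
Take $d=2^n$, $k=2^{\lceil n/2\rceil}$ and $m=2kd$. Since $k^2\geq d$, we have $d^2/k\leq kd$.
\end{proof}

\subsection{A better constant}

Proposition~\ref{prop:share} enlarges the environment at each step, but does not let later maps have larger rank. We can do better by using parts of increasing rank, and by treating their leftovers in groups. The state $\sigma$ is then no longer uniform on its support.

\begin{theorem}
\label{thm:stair}
$m(d)\leq\sqrt2\,d^{3/2}+O(d^{4/3})$.
\end{theorem}

\begin{proof}
Let $K$ be the power of two with $d^{2/3}\leq K<2d^{2/3}$, and put
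\[
g=1+\lceil d/K\rceil,\qquad w=gd,\qquad J=\big\lceil\sqrt{2K/g}\,\big\rceil .
\]
By Proposition~\ref{prop:split}, any channel $\Phi$ is a sum of $K$ positive multiples of channels, each of rank at most $d+d^2/K\leq w$. Since $g(1+2+\dots+J)\geq K$, we can collect these summands into maps
\[
\Lambda_{i,a}\qquad(1\leq i\leq J,\ \ 1\leq a\leq g),
\]
where $\Lambda_{i,a}$ is a sum of at most $i$ of them. Each $\Lambda_{i,a}$ is a nonnegative multiple of a channel and has rank at most $iw$.

Let $m_i=2w+i(w+Jd)$. We show by induction on $i$ that the maps with first index at most $i$ have orthogonal dilations with environment $\CC^{m_i}$. There is nothing to prove for $i=0$.

For the inductive step, apply Proposition~\ref{prop:fit} to $\Lambda_{i,1},\dots,\Lambda_{i,g}$ in turn, with $r=iw$ and $m=m_{i-1}$. When treating $\Lambda_{i,a}$, let the maps $T$ be all the dilations from earlier rounds, together with the maps $V'_{i,b}$ already found for $b<a$. There are fewer than $ig$ of them, and $m-r\geq w$. So $s=\rk\Lambda''_{i,a}$ satisfies
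\[
sw\leq igd^2=iwd,
\]
which gives $s\leq Jd$. By Proposition~\ref{prop:share}, the $g$ leftovers $\Lambda''_{i,a}$ have orthogonal dilations $V''_{i,a}$ with a new environment $\CC^{w+Jd}$. The maps $\stack{V'_{i,a}}{V''_{i,a}}$ are dilations of the $\Lambda_{i,a}$ with environment $\CC^{m_{i-1}}\oplus\CC^{w+Jd}=\CC^{m_i}$. They are orthogonal to each other, and also to the earlier dilations extended by zero. This completes the induction.

By Corollary~\ref{cor:weights},
\[
m(d)\leq m_J=(J+2)gd+J^2d .
\]
Here $g=\Theta(d^{1/3})$ and $J=O(d^{1/6})$. Since $Kg\leq d+2K$, we also have
\[
Jg\leq\sqrt{2Kg}+g=\sqrt{2d}+O(d^{1/3}).
\]
The stated bound follows.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

The lower bounds come from playing two inequalities against each other.

\begin{lemma}
\label{lem:two}
Suppose that the channels $\Phi_1,\dots,\Phi_k$ have orthogonal dilations $V_1,\dots,V_k$ with environment $\CC^m$. Let $\Phi=\sum_j\lambda_j\Phi_j$ with all $\lambda_j>0$. Then:
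\begin{enumerate}
\item the Kraus operators of $V_1,\dots,V_k$ together span the Kraus space of $\Phi$, so that $\rk\Phi\leq km$;
\item $\sum_j\Phi_j(I)\leq mI$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stacking the maps $\sqrt{\lambda_j}\,V_j$ gives a dilation of $\Phi$, so (1) follows from Proposition~\ref{prop:unique}. For (2), the operator $\sum_jV_jV_j^*$ is a projection and hence at most $I$. Take the partial trace over $\CC^m$.
\end{proof}

\subsection{Exact implementations}

We look for a Kraus space that is nearly all of $\Mat_d$, but in which every channel sends most of its input to one state. Fewer than $d$ linear relations between a row and a column, together with one zero entry, are enough.

\begin{theorem}
\label{thm:lower}
$m(d)\geq(d-1)\sqrt d$.
\end{theorem}

\begin{proof}
Use the basis $\ket0,\dots,\ket{d-1}$ and fix $0<\theta<1$. For $1\leq x,y\leq d-1$ put
\begin{align*}
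K_y&=\tfrac1{\sqrt{d-1}}\,\kb y0+\sqrt\theta\,\kb0y,\\
L_{xy}&=\sqrt{\tfrac{1-\theta}{d-1}}\;\kb yx .
\end{align*}
We have $\sum_yK_y^*K_y+\sum_{x,y}L_{xy}^*L_{xy}=I$, so these are the Kraus operators of a channel $\Phi$. They are linearly independent, so $\rk\Phi=d(d-1)$. Every $M$ in their span has $M_{00}=0$ and $M_{0y}=\sqrt{\theta(d-1)}\,M_{y0}$ for $y\geq1$. Therefore
\begin{equation}\label{eq:rowcol}
\|M^*\ket0\|^2=\theta(d-1)\,\|M\ket0\|^2 .
\end{equation}

Take a mixed dilation of $\Phi$ of size $m=m(d)$, and let $\Phi_1,\dots,\Phi_k$ be as in Proposition~\ref{prop:normal}. By Lemma~\ref{lem:two}(1), the Kraus operators $M_e$ of each $\Phi_j$ satisfy \eqref{eq:rowcol}. Since $\Phi_j$ preserves the trace, $\sum_e\|M_e\ket0\|^2=1$. Hence
\[
\bra0\Phi_j(I)\ket0=\sum_e\|M_e^*\ket0\|^2=\theta(d-1).
\]
The two parts of Lemma~\ref{lem:two} now give
\[
km\geq d(d-1),\qquad m\geq k\,\theta(d-1).
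\]
So $m(d)^2\geq\theta\,d(d-1)^2$. Finally let $\theta\to1$.
\end{proof}

\begin{corollary}
\label{cor:count}
The least number of mixed environment qubits that suffices for all channels on $n$ qubits is $\lceil3n/2\rceil$ or $\lceil3n/2\rceil+1$.
\end{corollary}

\begin{proof}
The upper bound is Corollary~\ref{cor:qubits}. If $q$ qubits suffice and $n\geq2$, then $2^q\geq\frac34\,2^{3n/2}>2^{(3n-1)/2}$, and so $2q\geq3n$. For $n=1$, one qubit is not enough \cite{terhal}; see also Theorem~\ref{thm:qubit}.
\end{proof}

\begin{remark}
\label{rem:fixed}
Suppose that a single state $\sigma$ of rank $k$ on $\CC^m$ serves for all channels. A channel of rank $d^2$ gives $m\geq d^2/k$. For the channel that resets every input to $\ket0$, each $\Phi_j$ must be the same reset channel, so Lemma~\ref{lem:two}(2) gives $m\geq kd$. Thus Theorem~\ref{thm:main}, with $N=d^2$, is within a factor of two of the optimum for each value of $k$ that it covers.
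\end{remark}

\subsection{Approximate implementations}

Say that two channels are \emph{$\varepsilon$-close} if half their distance in the diamond norm is at most $\varepsilon$. Then exchanging one for the other changes the probability of any test by at most $\varepsilon$, even when the input is entangled with a reference system.

\begin{theorem}
\label{thm:robust}
There is a channel $\Phi$ on $\Mat_d$ with the following property. If $0<\varepsilon<\frac12$, and some channel that is $\varepsilon$-close to $\Phi$ has a mixed dilation of size $m$, then
\[
m\geq\big(\sqrt{1-\varepsilon}-\sqrt\varepsilon\,\big)\sqrt{d\,\lfloor d^2/4\rfloor}.
\]
\end{theorem}

\begin{proof}
Let $\Pi$ be a projection of rank $s=\lfloor d/2\rfloor$, let $t=d-s$, and put
\begin{equation}\label{eq:half}
\Phi(\rho)=\Tr(\Pi\rho)\,\kb00+\Tr\big((I-\Pi)\rho\big)\,I/d .
\end{equation}
Write the nearby channel as $\Phi'=\sum_j\lambda_j\Phi_j$ according to Proposition~\ref{prop:normal}. Let
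\[
p_j=\bra0\Phi_j(\Pi/s)\ket0,\qquad\delta=\sqrt{\varepsilon/(1-\varepsilon)}<1,
\]
and let $G$ be the set of $j$ with $p_j\geq1-\delta$.

Since $\Phi(\Pi/s)=\kb00$, we have $\sum_j\lambda_j(1-p_j)\leq\varepsilon$. So the indices outside $G$ have total weight at most $\varepsilon/\delta$. Lemma~\ref{lem:two}(2) gives $\sum_jsp_j\leq m$, and hence $|G|\leq m/(s(1-\delta))$.

Now take as input a maximally entangled state between the range of $I-\Pi$ and a reference system $\CC^t$. Under $\Phi$ the joint output is maximally mixed, in dimension $td$. Under each $\Phi_j$ it has rank at most $m$. Let $Q$ project onto the sum of the supports of these outputs for $j\in G$. The test $Q$ has probability at least $1-\varepsilon/\delta$ under $\Phi'$, and at most $|G|m/(td)$ under $\Phi$. Therefore
\[
1-\frac\varepsilon\delta-\varepsilon\ \leq\ \frac{m^2}{s\,t\,d\,(1-\delta)} .
\]
The left side equals $(1-\varepsilon)(1-\delta)$, and $st=\lfloor d^2/4\rfloor$. Rearranging gives the result.
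\end{proof}

\section{Channels on one qubit}
\label{sec:qubit}

A qubit channel has a pure environment of dimension four. We split this environment into two planes, and then overlap the planes along a line. The following proposition provides both the splitting and the overlap.

\begin{proposition}
\label{prop:overlap}
Let $V:\CC^2\to\CC^2\otimes\CC^4$ be an isometry. There are a projection $P\in\Mat_4$ of rank two, a real number $\lambda$, and a nonzero $C\in P\Mat_4(I-P)$, such that
\[
\Gamma_V(P)=\lambda I\qquad\text{and}\qquad\Gamma_V(C)=0 .
\]
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the compact manifold of rank two projections in $\Mat_4$. Let $\mathcal F\subseteq\mathcal P$ be the closed set of those $P$ for which $\Gamma_V(P)$ is a scalar.

We first check that $\mathcal F$ is nonempty. In terms of the Pauli matrices, the four operators
\[
X\otimes I,\quad Y\otimes I,\quad Z\otimes X,\quad Z\otimes Y
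\]
are traceless Hermitian unitaries that anticommute in pairs. So every real combination $S$ of them with a unit vector of coefficients is a traceless Hermitian unitary. Asking that $\Gamma_V(S)$ be a scalar imposes three real linear conditions on the four coefficients. For a solution $S$ we have $\frac12(I+S)\in\mathcal F$.

Choose $P\in\mathcal F$ so that the scalar $\lambda$ in $\Gamma_V(P)=\lambda I$ is as large as possible. Suppose that $\Gamma_V$ is injective on $P\Mat_4(I-P)$. This space has complex dimension four, so $\Gamma_V$ maps it onto $\Mat_2$. The tangent space of $\mathcal P$ at $P$ consists of the matrices $C+C^*$ with $C\in P\Mat_4(I-P)$, and
\[
\Gamma_V(C+C^*)=\Gamma_V(C)+\Gamma_V(C)^* .
\]
Thus $\Gamma_V$, as a map from $\mathcal P$ to the Hermitian $2\times2$ matrices, is a submersion at $P$. Its image then contains $(\lambda+\eta)I$ for small $\eta>0$, contrary to the choice of $P$.
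\end{proof}

\begin{theorem}
\label{thm:qubit}
$m(2)=3$.
\end{theorem}

\begin{proof}
\underline{Three dimensions suffice}: let $V$ be a dilation of a qubit channel $\Phi$ with environment $\CC^4$. Take $P$, $\lambda$ and $C$ from Proposition~\ref{prop:overlap}, and scale $C$ so that $\|C\|=1$. The operator $I-P-C^*C$ is positive and has rank at most one. So it equals $D^*D$ for some $D:\CC^4\to\CC$. Define maps from $\CC^4$ to the three-dimensional space $P\CC^4\oplus\CC$ by
\[
W_0=\begin{pmatrix}P\\0\end{pmatrix},\qquad W_1=\begin{pmatrix}C\\D\end{pmatrix}.
\]
Then $W_0^*W_0=P$, $W_1^*W_1=I-P$ and $W_0^*W_1=C$. By Lemma~\ref{lem:hide}, the maps $V_j=(I\otimes W_j)V$ dilate two CP maps whose sum is $\Phi$. Moreover
\[
V_0^*V_0=\lambda I,\qquad V_1^*V_1=(1-\lambda)I,\qquad V_0^*V_1=0 .
\]
Corollary~\ref{cor:weights} gives a mixed dilation of size three.

\underline{Two do not}: this is the result of \cite{terhal}, and we include a short argument in the manner of \cite{zr}. Take the channel \eqref{eq:half} with $d=2$ and $\Pi=\kb00$. Its Kraus space is the three-dimensional space of upper triangular matrices. In a mixed dilation of size two we must have $k=2$, since $k\leq m$ and $km\geq3$. If $M_e$ are the Kraus operators of $\Phi_j$, then they are upper triangular, and so
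\[
\bra0\Phi_j(I)\ket0=1+\sum_e|(M_e)_{01}|^2 .
\]
By Lemma~\ref{lem:two}(2) these two numbers add up to at most $2$. So all the Kraus operators are diagonal, which contradicts Lemma~\ref{lem:two}(1).
\end{proof}

By Remark~\ref{rem:fixed}, the state of the qutrit has to depend on the channel.

\section{Context}
\label{sec:context}
We end by relating these results to earlier work, and by recording what remains open.

\subsection*{Mixed environments}
The closest work is that of Terhal et al.~\cite{terhal} and of Zalka and Rieffel~\cite{zr}. The counterexamples in \cite{zr} send certain pure states to pure states, which strongly constrains the unitary. That mechanism is theirs, and the channel \eqref{eq:half} is of their kind. The channel in Theorem~\ref{thm:lower} instead uses linear relations among its Kraus operators, and this doubles the leading constant. Further studies include \cite{narang}, on qubit environments, and \cite{griffiths}, which notes the lack of criteria for environments of dimension below $d^2$. We know of no earlier upper bound below $d^2$ that holds for all channels.

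A maximally mixed environment produces only unital channels. M\"uller-Hermes and Perry~\cite{mhp} showed that four maximally mixed dimensions suffice for unital qubit channels, and Bala, Parashar and Rana~\cite{bala} recently reduced this to three. Neither their theorem nor Theorem~\ref{thm:qubit} implies the other: we treat all qubit channels, but we let $\sigma$ vary.

\subsection*{Hiding as a completion}
Our starting point is the account in \cite{hs}, where isometries arise from unitaries by adding preparations, channels arise from isometries by adding hiding, and direct sums express control. Proposition~\ref{prop:normal} is an elementary statement in these terms. The essential uniqueness of dilations is used in \cite{hs} to show that a functor out of the category of channels is well defined. Here it has two other uses. The choice of isometry on the hidden part is the variable in Proposition~\ref{prop:fit}, and the invariance of the Kraus space underlies Theorem~\ref{thm:lower}.

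\subsection*{Convex decompositions}
Bounding a rank by counting the perturbations of an extreme point is a well-known method. It appears in Choi's description of extreme channels~\cite{choi}, in work on multiple eigenvalues~\cite{fl}, and in semidefinite programming~\cite{barvinok,pataki}. Lemma~\ref{lem:contraction} and observation (i) in Lemma~\ref{lem:balanced} are instances of it. The connectedness argument in Lemma~\ref{lem:balanced} is in the spirit of results on the skeleta of convex bodies~\cite{larman,dobbins}.

Ruskai, Szarek and Werner~\cite{rsw} proved that every qubit channel is the average of two channels of rank at most two. This would also show that the set $\mathcal F$ in Proposition~\ref{prop:overlap} is nonempty. Audenaert and Ruskai conjectured that every channel on $\Mat_d$ is the average of $d$ channels of rank at most $d$ (see \cite{ruskai}). Proposition~\ref{prop:split} is a weaker statement of the same type. We neither use nor prove that conjecture.

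\subsection*{Other models and open points}
If an ancilla can be measured and reused, then far smaller ancillas are enough~\cite{lv}. In our setting the environment is prepared once and hidden once. We also count only its dimension, and make no claim about the number of gates in $U$.

The leading constant of $m(d)$, and its exact values for $d\geq3$, remain open. In the proof of Theorem~\ref{thm:stair}, a dilation chosen early cannot use the dimensions that are added later, so about half of the available Kraus operators go unused. This accounts for the factor $\sqrt2$ between our two bounds.

\subsection*{Overall summary}
In Section~\ref{sec:prel} we described a mixed environment as a family of orthogonal dilations. In Sections~\ref{sec:split} and~\ref{sec:share} we built such a family for every channel in dimension $O(d^{3/2})$, and in Section~\ref{sec:lower} we showed that this order is necessary, even approximately. In Section~\ref{sec:qubit} we showed that a qutrit is the smallest mixed environment that serves for all qubit channels.

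\end{document}
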